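\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Number fields, theta divisors and a Torelli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} \noindent
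Torelli's theorem recovers a curve from its Jacobian and its theta divisor. Van der Geer and Schoof defined an analogue of this pair for a number field of discriminant $\Delta$: the space of Arakelov divisor classes of degree $\frac12\log|\Delta|$, with a function $h^0$ that counts the elements of an ideal with Gaussian weights. They suggested that the arithmetic of the field can be reconstructed from it. We prove that this pair determines every number field. In degree at least five, every isomorphism of such pairs comes from a field isomorphism, up to Serre duality. In most cases, the values of $h^0$ on one short line segment suffice. The proof continues $h^0$ analytically and studies its boundary behaviour using the theorems of Ratner and Shah. Imaginary biquadratic fields need a separate argument, based on signs in the Weil representation.
\end{abstract}

\maketitle

\section{Introduction}

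Let $K$ be a number field of degree $n$ and discriminant $\Delta_K$, with $r$ archimedean places $v$ of local degrees $n_v\in\{1,2\}$. Its zeta function does not determine it: the fields $\Q(\sqrt[8]{3})$ and $\Q(\sqrt[8]{48})$ have the same one \cite{Perlis}. The zeta function of a curve over a finite field has the same defect, but a curve of genus $g\geq2$ \emph{is} determined by the variety of its divisor classes of degree $g-1$ together with the theta divisor, on which $h^0>0$. In this paper we prove the corresponding statement for number fields.

We recall the definitions of van der Geer and Schoof \cite{GS}. An \emph{Arakelov divisor} is a pair $D=(I,y)$, with $I$ a fractional ideal and $y\in\R_{>0}^r$. These pairs form a group, and $\Pic(K)$ is its quotient by the pairs $((\alpha),(|\alpha|_v^{-2})_v)$ for $\alpha\in K^*$. Here $|\cdot|_v$ is the ordinary absolute value on $\R$ or $\C$. Put
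$$ \deg D=-\log N(I)-\tfrac12\sum_v n_v\log y_v,\qquad h^0(D)=\log\sum_{f\in I}\exp\Big(-\pi\sum_v n_vy_v|f|_v^2\Big). $$
Both depend only on the class of $D$. If $I^\vee$ is the trace dual of $I$ and $D^\vee=(I^\vee,y^{-1})$, then Poisson summation gives the Riemann--Roch formula
\begin{equation}\label{RR} h^0(D)-h^0(D^\vee)=\deg D-\tfrac12\log|\Delta_K|. \end{equation}
Thus the analogue of degree $g-1$ is
$$ T_K:=\{D\in\Pic(K):\ \deg D=\tfrac12\log|\Delta_K|\}. $$
This is a torsor under the compact group $\Pic^0(K)$. It consists of one real torus of dimension $r-1$ for each ideal class.

Van der Geer and Schoof proposed to regard the restriction of $h^0$ to $T_K$ as the \emph{theta divisor} of $K$, and raised the problem of reconstructing the arithmetic of $K$ from $(T_K,h^0)$. As for curves, we define an \emph{isomorphism} $(T_K,h^0)\to(T_L,h^0)$ to be a bijection that preserves $h^0$ and is equivariant for some isomorphism of topological groups $\Pic^0(K)\to\Pic^0(L)$. No base point or metric is given, and neither the degree nor the discriminant of the field is part of the data.

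\begin{theorem}\label{torelli}
Two number fields $K$ and $L$ are isomorphic if and only if $(T_K,h^0)$ and $(T_L,h^0)$ are isomorphic.
\end{theorem}

For most fields, this follows from a local statement. A \emph{line} with direction $e\in\R^r\setminus\{0\}$ is a family of divisors
$$ D(t)=\big(I,(y_v\exp(te_v))_v\big),\qquad t\in\R. $$
Put $\|e\|=\max|e_v|$, and let $w(e)$ be the sum of the $n_v$ over the places at which this maximum is attained. If there is only one such place, we call it \emph{dominant}. Our main result is the following.

\begin{theorem}\label{main}
Let $D(t)$ and $D'(t)$ be lines for number fields $K$ and $L$, with directions $e$ and $e'$. Suppose that $h^0(D(t))-h^0(D'(t))$ is an affine function of $t$ on some open interval. Then:
\begin{enumerate}
\item[\textup{(a)}] $\|e\|=\|e'\|$ and $w(e)=w(e')$;
\item[\textup{(b)}] if both lines have a dominant place, there is an isomorphism $K\to L$ that carries one dominant place to the other.
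\end{enumerate}
\end{theorem}

Some hypothesis is needed in (b). For suitable $y$, both $\Z[i]$ and $\Z[(1+\sqrt5)/2]$ are isometric to $\Z^2$, and rescaling these lattices gives two lines with the same $h^0$.

The idea of the proof is as follows. Along a line, $\exp h^0$ is the restriction of a theta function in $r$ variables to a curve. If $t$ moves in the imaginary direction, the variable at the dominant place is the first to reach the boundary of its half plane. The theta function is automorphic, and by recurrence its behaviour near that boundary reproduces \emph{all} its values in the dominant variable, with the other variables held fixed. So we can leave the curve, and read off the set of absolute values $|f|_v$ for $f\in I$. This set determines the field, by Theorem \ref{abs} below.

The next section deduces Theorem \ref{torelli} from Theorem \ref{main}, except for quartic CM fields. Sections \ref{secabs} and \ref{secmain} prove Theorem \ref{main}, and Section \ref{secCM} treats the quartic CM fields. The last section determines all isomorphisms of theta divisors when $n\geq3$ and $K$ is not a totally imaginary quartic field.

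Earlier work on $h^0$ concerns an analogue of Clifford's theorem (Groenewegen \cite{Gro}), the conjecture of \cite{GS} about its maximum on $\Pic^0(K)$ (for example, Francini \cite{Fra} and Tran \cite{Tran}), and the associated two-variable zeta function (Lagarias and Rains \cite{LR}). We know of no earlier solution of the reconstruction problem. The use of the theorems of Ratner \cite{Ratner} and Shah \cite{Shah} to study theta sums near the real axis is taken from Marklof \cite{Marklof}, who applied it to pair correlations.

The closest reconstruction results use $L$-series. Cornelissen, de Smit, Li, Marcolli and Smit \cite{CSLMS} recover a global field from its Dirichlet $L$-series, using ramified characters. Booher and Voloch \cite{BV} recover a curve of genus at least two from its unramified $L$-series over all extensions of the constant field. For comparison, the Fourier coefficients of $\exp h^0$ on $T_K$ are, apart from polar terms, the integrals of the completed \emph{unramified} Hecke $L$-series over the critical line. In this sense, Theorem \ref{torelli} uses one number for each unramified character.

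\section{From Theorem \ref{main} to Theorem \ref{torelli}}\label{secred}

We need two lemmas on fields of small degree.

\begin{lemma}\label{rankzero}
Among the fields with $r=1$, the field $K$ is determined by the maximum $\mu_K$ of $\exp h^0$ on $T_K$.
\end{lemma}

\noindent\emph{Proof.}\
An ideal class of an imaginary quadratic field corresponds to a point $x+iy$ of the modular fundamental domain. The principal class has $y=y_0:=\frac12\sqrt{|\Delta_K|}$, and the others have $\frac12\sqrt3\leq y\leq \frac12y_0$. With $q=\exp(-\pi y)<0.066$, Poisson summation in one variable gives
$$ \exp h^0=\sqrt y\sum_{j,k\in\Z}q^{j^2+k^2}\cos(2\pi jkx)=\sqrt y\,(1+4q+E),\qquad |E|\leq4.1\,q^2. $$
This lies between $\sqrt y$ and $1.29\sqrt y$, so the maximum is attained at the principal class. If $|\Delta_K|\geq15$, that class has $q<0.0023$, and
$$ |\Delta_K|\leq4\mu_K^4\leq|\Delta_K|\big(1+17\exp(-\pi y_0)\big)<|\Delta_K|+1. $$
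So $\mu_K$ exceeds $1.39$ and determines $\Delta_K$. The remaining fields have $\Delta_K=1,-3,-4,-7,-8,-11$. For these, $\mu_K$ is $1.086$, $1.160$, $1.180$, $1.221$, $1.246$, $1.316$, to three decimals. $\Box$

\begin{lemma}\label{quartic}
Let $K\subset\C$ be a totally imaginary quartic field with Galois closure $M$. Let $\varepsilon\in K$ be a unit of infinite order, and put $\eta=|\varepsilon|^2$. If $K$ is a CM field, then $\Q(\eta)$ is its real quadratic subfield. Otherwise, $M$ is the Galois closure of $\Q(\eta)$, and every totally imaginary quartic field with Galois closure $M$ is isomorphic to $K$.
\end{lemma}

\noindent\emph{Proof.}\
The number $\eta$ is a positive unit different from $1$, so it is irrational. This proves the first claim.

Number the conjugates of $\varepsilon$ so that complex conjugation is $\tau=(12)(34)$. Then $\eta=\varepsilon_1\varepsilon_2$ and $\eta^{-1}=\varepsilon_3\varepsilon_4$. If $K$ is not CM, then $\tau$ is not central in $G=\Gal(M/\Q)$, so $G$ is $D_4$, $A_4$ or $S_4$. In each case $G$ contains the normal Klein subgroup $V$ of $S_4$, and every non-trivial normal subgroup of $G$ meets $V$ non-trivially. The elements of $V\setminus\{1,\tau\}$ invert $\eta$, and $\{1,\tau\}$ is not normal. Hence no non-trivial normal subgroup fixes $\eta$.

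Finally, $A_4$ and $S_4$ have one conjugacy class of subgroups of index four. The group $D_4$ has two non-normal classes, and exactly one of them avoids $\tau$. $\Box$

\medskip

Now let $\Phi\colon(T_K,h^0)\to(T_L,h^0)$ be an isomorphism. By dimension, $K$ and $L$ have the same $r$, and Lemma \ref{rankzero} settles $r=1$. The identity component of $\Pic^0(K)$ is $H_K/\Lambda_K$, where
$$ H_K=\Big\{e\in\R^r:\sum n_ve_v=0\Big\},\qquad \Lambda_K=\{(\log|\varepsilon|_v^2)_v:\varepsilon\in\mathcal O_K^*\}. $$
So $\Phi$ has a linear part $A\colon H_K\to H_L$ with $A\Lambda_K=\Lambda_L$. It maps lines of direction $e$ to lines of direction $Ae$.

If $r\geq3$, the linear forms $\pm e_v$ are pairwise distinct on $H_K$, and likewise on $H_L$. For general $e$, both $e$ and $Ae$ therefore have a dominant place, and Theorem \ref{main}(b) gives $K\cong L$.

If $r=2$, then $K$ is complex cubic, real quadratic or totally imaginary quartic, and $w(e)$ is $1$, $2$ or $4$, respectively. By Theorem \ref{main}(a), $L$ is of the same type. In the cubic case the real place is dominant, and (b) applies. In the other cases, (a) allows us to number the places so that $A(1,-1)=(1,-1)$. Since $A\Lambda_K=\Lambda_L$, there are units $\varepsilon\in K$ and $\varepsilon'\in L$ of infinite order with $\eta:=|\varepsilon|_1^2=|\varepsilon'|_1^2$. In the quadratic case, $K\cong\Q(\eta)\cong L$. In the quartic case, Lemma \ref{quartic} gives $K\cong L$, unless both are CM fields with the same real subfield. That case is treated in Section \ref{secCM}.

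\section{Recovering a field from one absolute value}\label{secabs}

\begin{theorem}\label{abs}
Let $I$ and $J$ be fractional ideals of number fields $K,L\subset\C$. Suppose that
$$ \{|f|^2:f\in I\}=\{\lambda|g|^2:g\in J\} $$
for some $\lambda>0$. Let $f\in I$ and $g\in J$ satisfy $|f|^2=\lambda|g|^2$, where the norm of $\fp=fI^{-1}$ is a prime $p$ that is unramified in $K$ and $L$. Then there is a map $\varphi$, equal to the identity or to complex conjugation, with $\varphi(K)=L$ and $\varphi(\fp)=gJ^{-1}$.
\end{theorem}

Such an $f$ always exists, since every ideal class contains infinitely many primes of degree one.

\medskip

\noindent\emph{Proof.}\
Let $M$ be the Galois closure of $KL$, with group $G$ and complex conjugation $\tau$. Put $H=\Gal(M/K)$, $H'=\Gal(M/L)$ and $\fq=gJ^{-1}$. We extend all ideals to $M$. By the Chinese remainder theorem, the two given sets generate the ideals $I\bar I$ and $\lambda J\bar J$. So these ideals are equal, and
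\begin{equation}\label{pp} \fp\bar\fp=\fq\bar\fq. \end{equation}
Taking norms, we find that the integer $N(\fq)$ equals $p^{[L:\Q]/[K:\Q]}$. Hence $[K:\Q]$ divides $[L:\Q]$. By symmetry the degrees are equal, and $N(\fq)=p$.

Choose a prime $\fP$ of $M$ above $\fp$. After replacing $(L,J,g)$ by its complex conjugate if necessary, $\fP$ divides $\fq$. Since $\fp$ and $\fq$ are unramified of degree one, the decomposition group of $\fP$ lies in $H\cap H'$. Thus, for $\sigma\in G$, the prime $\sigma\fP$ divides $\fp$ exactly when $\sigma\in H$, and it divides $\bar\fp$ exactly when $\sigma\in\tau H$. The same holds for $\fq$ and $H'$, so \eqref{pp} gives
$$ X:=H\cup\tau H=H'\cup\tau H'. $$
If $H=H'$, then $K=L$ and $\fp=\fq$, as required.

Suppose that $H\neq H'$. The set $X$ contains $1$ and is stable under right multiplication by $H$ and $H'$. So it contains $\langle H,H'\rangle$, which has at least $2|H|$ elements. Hence $X$ is a group of order $2|H|$, and $\tau$ lies in neither $H$ nor $H'$. This means that $K$ and $L$ are distinct quadratic extensions of $F=M^X$, and that $|\cdot|^2$ is the relative norm on each. Taking quotients of elements in the two given sets, we get $N_{K/F}K^*=N_{L/F}L^*$. But some prime of $F$ is inert in $K$ and split in $L$. At this prime, all norms from $K$ have even valuation and some norms from $L$ do not, a contradiction. $\Box$

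\section{Proof of Theorem \ref{main}}\label{secmain}

Let $\HH$ be the upper half plane. For $z\in\HH$, let $g_z\in\SL_2(\R)$ be the upper triangular matrix with positive diagonal that maps $i$ to $z$.

Let $\Gamma$ be a lattice in a Lie group $G$, let $\xi\in\Gamma\backslash G$, and let $\rho\colon\SL_2(\R)\to G$ be a non-trivial homomorphism of Lie groups. We use two known results.
\begin{itemize}
\item (Ratner \cite{Ratner}.) The closure of $\xi\rho(\SL_2(\R))$ is an orbit $\xi S$ of a closed connected subgroup $S\supseteq\rho(\SL_2(\R))$, and it carries an $S$-invariant probability measure.
\item (Shah \cite{Shah}, Theorem 1.4.) For a bounded interval $U$, the images of normalized Lebesgue measure on $U$ under $x\mapsto\xi\rho(g_{x+i4^{-k}})$ converge to that measure as $k\to\infty$.
\end{itemize}
The limit measure has full support in $\xi S$, and $U$ can be arbitrarily short. This gives:

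\begin{lemma}\label{rec}
For all $x\in\R$ and $g\in\SL_2(\R)$, there is a sequence $z_k\to x$ in $\HH$ with $\xi\rho(g_{z_k})\to\xi\rho(g)$. $\Box$
\end{lemma}

For $\mathbf z\in\HH^r$, put
$$ \Theta_I(\mathbf z)=\sum_{f\in I}\exp\Big(\pi i\sum_vn_vz_v|f|_v^2\Big),\qquad \Psi_I(\mathbf z)=|\Theta_I(\mathbf z)|\prod_v(\im z_v)^{n_v/4}. $$
In a $\Z$-basis of $I$, the quadratic form $\sum n_vz_v|f|_v^2$ has matrix $Z(\mathbf z)=P^t\diag(z_v)P$, where $z_v$ is repeated $n_v$ times and $P$ is real and invertible. So there is an embedding $\rho_I\colon\SL_2(\R)^r\to\Sp_{2n}(\R)$ with $Z(\mathbf g\mathbf z)=\rho_I(\mathbf g)Z(\mathbf z)$. On Siegel's half space, the function
$$ \det(\im Z)^{1/4}\Big|\sum_{a\in\Z^n}\exp(\pi i\,a^tZa)\Big| $$
is invariant under a subgroup $\Gamma_n$ of finite index in $\Sp_{2n}(\Z)$ (\cite{Mumford}, II.5). Hence there is a continuous function $F_I$ on $\Gamma_n\backslash\Sp_{2n}(\R)$ such that
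\begin{equation}\label{aut} \Psi_I(\mathbf g\cdot(i,\dots,i))=F_I(\Gamma_n\rho_I(\mathbf g)). \end{equation}

Now take two lines as in the theorem, through $(I,y)$ and $(J,y')$. Objects attached to the second line carry a prime. Rescale $t$ so that $\max(\|e\|,\|e'\|)=1$. Let $V$ be the possibly empty set of places with $|e_u|=1$, and put $w=\sum_{u\in V}n_u$. Define
$$ s_u(z)=iy_u(z/i)^{e_u}. $$
For $u\in V$, this is one of the M\"obius maps $y_uz$ and $-y_u/z$. For $u\notin V$, it is holomorphic with values in $\HH$ on a sector $\Sigma=\{|\arg(z/i)|<\frac\pi2+\delta\}$, where $\delta>0$ is small enough for both lines.

For $\zeta\in\HH$ and $z\in\Sigma$, let $\theta(\zeta,z)$ and $\psi(\zeta,z)$ be the values of $\Theta_I$ and $\Psi_I$ at the point with coordinates $s_u(\zeta)$ for $u\in V$ and $s_u(z)$ for $u\notin V$. Then
$$ \psi(\zeta,z)=(\im\zeta)^{w/4}\,b(\zeta,z)\,|\theta(\zeta,z)|. $$
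Here $b$ is positive and continuous, also at real $\zeta\neq0$. It is independent of $\zeta$ if $e_u=1$ for all $u\in V$. For $z=i\exp t$ we have $\theta(z,z)=\exp h^0(D(t))$. So the hypothesis and analytic continuation give
\begin{equation}\label{hyp} \theta(z,z)=C(z)\,\theta'(z,z)\qquad(z\in\HH), \end{equation}
where $C(z)$ is a positive constant times a real power of $z/i$.

By \eqref{aut}, we can write $\psi(gi,z)=F_I(\xi_I\rho_V(g)\kappa(z))$. Here $\xi_I$ is a fixed point that accounts for the M\"obius maps, $\rho_V$ is the restriction of $\rho_I$ to the diagonal of $\SL_2(\R)^V$, and $\kappa(z)$ is the image of $(g_{s_u(z)})_{u\notin V}$, which is continuous on $\Sigma$. Apply Lemma \ref{rec} to the product of the two homogeneous spaces, with $\rho=(\rho_V,\rho_{V'})$ and $g=g_\zeta$. For every $x>0$ and $\zeta\in\HH$, we get a sequence $z_k\to x$ along which both $\psi(z_k,z_k)\to\psi(\zeta,x)$ and $\psi'(z_k,z_k)\to\psi'(\zeta,x)$. That is,
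\begin{equation}\label{lim} (\im z_k)^{w/4}|\theta(z_k,z_k)|\longrightarrow(\im\zeta)^{w/4}\,\frac{b(\zeta,x)}{b(x,x)}\,|\theta(\zeta,x)|, \end{equation}
and likewise for $\theta'$, \emph{along the same sequence}.

Since $\theta(i,i)\theta'(i,i)>0$, there is an $x>0$ with $\theta(i,x)\theta'(i,x)\neq0$. For $\zeta=i$, both limits in \eqref{lim} are then non-zero. Comparison with \eqref{hyp} forces $w=w'$. In particular, both $V$ and $V'$ are non-empty. This proves (a).

For (b), write $V=\{v\}$ and $V'=\{v'\}$, so that $n_v=n_{v'}$. By \eqref{RR}, replacing a line by its dual preserves the hypothesis and reverses the direction. So we may assume $e_v=e'_{v'}=1$. Then \eqref{hyp} and \eqref{lim} give
$$ |\theta(\zeta,x)|=|C(x)|\,|\theta'(\zeta,x)|\qquad(\zeta\in\HH,\ x>0). $$
Both functions are holomorphic in $\zeta$ and tend to $1$ as $\im\zeta\to\infty$. Hence $\theta(\zeta,x)=\theta'(\zeta,x)$. We continue this identity in $x$ to the point $i\in\Sigma$, and find
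\begin{equation}\label{key} \sum_{f\in I}a(f)\exp(\pi i\zeta n_vy_v|f|_v^2)=\sum_{g\in J}a'(g)\exp(\pi i\zeta n_vy'_{v'}|g|_{v'}^2)\qquad(\zeta\in\HH), \end{equation}
where $a(f)=\exp(-\pi\sum_{u\neq v}n_uy_u|f|_u^2)$. The two sides are Laplace transforms of positive atomic measures. These measures are therefore equal, and so are their sets of atoms:
$$ \{y_v|f|_v^2:f\in I\}=\{y'_{v'}|g|_{v'}^2:g\in J\}. $$
Theorem \ref{abs} now gives (b). $\Box$

\section{Quartic CM fields}\label{secCM}

We return to the case left open in Section \ref{secred}. Let $F=\Q(\sqrt d)\subset\R$ be the common real subfield of $K$ and $L$, with $d$ squarefree, and write $\alpha\mapsto\alpha^*$ for its non-trivial automorphism. For every fractional ideal $I$ of $K$, the isomorphism $\Phi$ and analytic continuation give an ideal $J$ of $L$ and numbers $\lambda_1,\lambda_2>0$ such that
\begin{equation}\label{curve} \Theta_I(z_1,z_2)=\Theta_J(\lambda_1z_1,\lambda_2z_2)\quad\text{on the curve }z_1z_2=-c, \end{equation}
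where
$$ c=\frac1{N(I)\sqrt{\Delta_K}},\qquad c':=c\lambda_1\lambda_2=\frac1{N(J)\sqrt{\Delta_L}}. $$
The functions $\Theta_I$ and $\Theta_J$ are Hilbert modular forms of weight $(1,1)$ for congruence subgroups of $\SL_2(F)$.

Put $W=\mat0{-c}10$. For $\gamma=\mat\alpha b\beta\delta\in M_2(F)$, the condition $\gamma^*=W\gamma W^{-1}$ reads
\begin{equation}\label{W} \alpha^*=\delta,\qquad b^*=-c\beta,\qquad b=-c\beta^*. \end{equation}
It has a solution with $\beta\neq0$ only if $c\in\Q$.

\begin{lemma}
If $c\notin\Q$, then $K\cong L$.
\end{lemma}

\noindent\emph{Proof.}\
The functions $P(z_1,z_2)=\Psi_I(z_1,-c/z_2)$ and $P'(z_3,z_4)=(\lambda_1\lambda_2)^{-1/2}\Psi_J(\lambda_1z_3,-\lambda_2c/z_4)$ are invariant under lattices $\Gamma$ and $\Gamma'$ in $\SL_2(\R)^2$. The lattice $\Gamma$ consists of pairs $(\gamma,W^{-1}\gamma^*W)$. By \eqref{curve}, $P=P'$ when all four $z_j$ are equal.

Apply Ratner's theorem to the diagonal $\SL_2(\R)$ and the identity coset in $(\Gamma\times\Gamma')\backslash\SL_2(\R)^4$. The Lie algebra of the resulting group $S$ is a submodule of $\mathfrak{sl}_2\otimes\R^4$ for the diagonal $\mathfrak{sl}_2$, so it equals $\mathfrak{sl}_2\otimes E$. The subspace $E$ contains $(1,1,1,1)$ and is closed under multiplication. Hence $S$ consists of the quadruples that are constant on the blocks of some partition of $\{1,2,3,4\}$. By continuity, $P=P'$ whenever $(z_j)$ is constant on the blocks.

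By Borel's density theorem, $S\cap(\Gamma\times\Gamma')$ is Zariski dense in $S$. If $1$ and $2$ were in one block, \eqref{W} would thus have a solution with $\beta\neq0$. So they lie in different blocks. Each of these blocks meets $\{3,4\}$, because $P$ is unbounded in each variable separately. Taking $z_1=z$ and $z_2=i$, we get $P(z,i)=P'(z,i)$ for all $z$, or $P(z,i)=P'(i,z)$ for all $z$.

By \eqref{RR}, $\Psi_J(z_1,z_2)$ is a constant multiple of $\Psi_{J^\vee}(-1/z_1,-1/z_2)$. So $|\Theta_I(z,ic)|$ is a constant multiple of $|\Theta_J(\lambda_1z,i\lambda_2c)|$ or of $|\Theta_{J^\vee}(i/\lambda_1,z/(\lambda_2c))|$. As in the previous section, this gives an identity of the form \eqref{key}, and Theorem \ref{abs} applies. $\Box$

\medskip

By symmetry, we may now assume that $\Delta_K$ and $\Delta_L$ are squares. Both fields are then biquadratic:
$$ K=F(\sqrt{-m}),\qquad L=F(\sqrt{-m'}), $$
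with $m,m'$ positive squarefree integers. The curve in \eqref{curve} now covers a Hirzebruch--Zagier curve \cite{HZ}, and recurrence does not allow us to leave it. The solutions of \eqref{W} form an indefinite quaternion algebra over $\Q$,
$$ B=\Big\{\mat{\alpha}{-c\beta^*}{\beta}{\alpha^*}:\alpha,\beta\in F\Big\},\qquad \det=N\alpha+cN\beta, $$
whose elements of positive determinant preserve the curve. We will use these elements to transform \eqref{curve} into an equality between two positive sums, each multiplied by an explicit sign.

\begin{lemma}
The number $\lambda:=\lambda_1$ lies in $F$, and $\lambda_2=\lambda^*$. In particular, $c'=cN\lambda$.
\end{lemma}

\noindent\emph{Proof.}\
The function $\Psi_I(z,-c/z)$ is $\im z$ times the modulus of a non-zero holomorphic function, so it is not constant. Its stabilizer in $\SL_2(\R)$ is closed and contains an arithmetic lattice in $B$. By Borel's density theorem, the stabilizer is discrete. By \eqref{curve}, it also contains a lattice of matrices $\mat{\alpha}{-c'\beta^*/\lambda}{\lambda\beta}{\alpha^*}$ with $\alpha,\beta\in F$. The two lattices are commensurable, so one such matrix with $\beta\neq0$ lies in $B$. This gives $\lambda\in F$ and $c'=c\lambda\lambda^*$. $\Box$

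\medskip

We recall the Weil representation $\omega$ of $\SL_2$ over the finite adeles of $F$ (\cite{Weil}; \cite{JL}, \S1). Let $q=N_{K/F}$. For a Schwartz function $\phi$ on the finite adeles of $K$, put
$$ \theta_\phi(\mathbf z)=\sum_{f\in K}\phi(f)\exp\big(2\pi i(q(f)z_1+q(f)^*z_2)\big). $$
Then $\theta_\phi|s^{-1}=\theta_{\omega(s)\phi}$ for $s\in\SL_2(F)$, with the slash operator of weight $(1,1)$. Write $(\cdot,\cdot)_p$ for the Hilbert symbol of $\Q_p$, and $\mathbf e_p$ for the standard additive character, with kernel $\Z_p$. The group $\SL_2(F\otimes\Q_p)$ acts as follows:
\begin{itemize}
\item $\mat1b01$ multiplies $\phi(x)$ by $\mathbf e_p(\mathrm{Tr}\,bq(x))$;
\item $\diag(a,a^{-1})$ sends $\phi(x)$ to $(-m,Na)_p\,|Na|_p\,\phi(ax)$;
\item $\mat01{-1}0$ acts as the Fourier transform times the Weil index of $\mathrm{Tr}\circ q$.
\end{itemize}
The form $\mathrm{Tr}\circ q$ is a multiple of $\langle1,d,m,dm\rangle$, the norm form of the quaternion algebra $(-m,-d)$. So its Weil index is $(-m,-d)_p$. For $L$ we use $q'=\lambda N_{L/F}$ and write $\omega'$. The formulas are the same with $m'$ in place of $m$, except that the Weil index is $(-m',-dN\lambda)_p$.

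From now on, $\phi$ and $\phi'$ are the characteristic functions of the closures of $I$ and $J$. Then \eqref{curve} says that $\theta_\phi=\theta_{\phi'}$ on the curve. Let $h$ be a finite idele of $B$ whose determinant is a positive rational number $\nu$, and put $s=\diag(\nu,1)^{-1}h$. We claim that
\begin{equation}\label{move} \theta_{\omega(s)\phi}(\mathbf z_0)=\theta_{\omega'(s)\phi'}(\mathbf z_0),\qquad \mathbf z_0=(i\sqrt c/\nu,\,i\sqrt c/\nu). \end{equation}
If $h\in B$, this follows by evaluating \eqref{curve} at $h^{-1}(i\sqrt c,i\sqrt c)=s^{-1}\mathbf z_0$. In general, $h$ is a limit of elements of $B$ of determinant $\nu$, by the norm theorem and strong approximation (\cite{Vig}, III.4). Since $\phi$ and $\phi'$ have open stabilizers, the claim follows.

Let $\ff$ be the relative discriminant of $K/F$. Let $\fn$ be the product of the different of $F$ and the ideal generated by $q(I)$. Define $\ff'$ and $\fn'$ in the same way from $L$ and $q'(J)$. Then
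\begin{equation}\label{norms} cN(\fn)\sqrt{N(\ff)}=1=cN(\fn')\sqrt{N(\ff')}. \end{equation}
By the formulas above, applied to $I$ and its dual lattice, $\phi$ is fixed by $\mat1b01$ and $\mat10\beta1$ whenever $b\in\fn^{-1}$ and $\beta\in\fn\ff$ locally. The same holds for $\phi'$, $\fn'$ and $\ff'$.

Call $x\in\Z_p^*$ \emph{admissible} if $x=\det u$ for some $u\in B\otimes\Q_p$ such that $\diag(x,1)^{-1}u$ fixes both $\phi$ and $\phi'$. The unit $1$ is always admissible.

\begin{lemma}\label{adm}
Suppose that $p$ ramifies in $F$. If $p$ is odd, every unit is admissible. If $p=2$, some unit $x\equiv5\pmod 8$ is admissible.
\end{lemma}

\noindent\emph{Proof.}\
The valuation at the prime of $F$ above $p$ is $\ord_p\circ N$. So by \eqref{norms}, the inequality $\ord_p(cN\beta)\geq\frac12\ord_pN(\ff)$ implies both $\beta\in\fn\ff$ and $c\beta^*\in\fn^{-1}$ locally. The same holds for $L$.

If $p$ is odd, then $\ff$ and $\ff'$ are prime to $p$. The unipotent matrices above then generate the group of all matrices of determinant one in $\mat{\mathcal O}{\fn^{-1}}{\fn}{\mathcal O}$, where $\mathcal O=\mathcal O_F\otimes\Z_p$, and likewise for $\fn'$. Choose $\beta_0$ such that $cN\beta_0$ is a unit. Every unit $x$ has the form $\alpha^2+ct^2N\beta_0$ with $\alpha,t\in\Z_p$. Take $u$ with first column $(\alpha,t\beta_0)$.

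If $p=2$, then $\ord_2\Delta_K\leq8$ and $\ord_2\Delta_F\geq2$, so $\ord_2N(\ff)\leq4$, and likewise for $\ff'$. Choose $\beta$ with $\ord_2(cN\beta)=2$, and take $u$ with first column $(1,\beta)$. Then $x=1+cN\beta\equiv5\pmod8$, and
$$ \diag(x,1)^{-1}u=\mat1{-c\beta^*/x}01\mat10\beta1 $$
fixes $\phi$ and $\phi'$. $\Box$

\begin{lemma}\label{sign}
Let $R$ be a finite set of primes. For $p\notin R$, let $x_p$ be admissible units, almost all equal to $1$. If
\begin{equation}\label{parity} \prod_{p\in R}(d,c)_p\prod_{p\notin R}(d,x_p)_p=1, \end{equation}
then
$$ \prod_{p\in R}(-m,-dc)_p\prod_{p\notin R}(-m,x_p)_p=\prod_{p\in R}(-m',-dc')_p\prod_{p\notin R}(-m',x_p)_p. $$
\end{lemma}

\noindent\emph{Proof.}\
By \eqref{parity} and \cite{Serre}, III, Theorem 4, there is a $\nu\in\Q^*$ such that $\nu/c$ is a local norm from $F$ at each $p\in R$, and $\nu/x_p$ is a local norm at each $p\notin R$. Multiplying by $-d=N(\sqrt d)$ if necessary, we may take $\nu>0$. Write $\nu/c=N\beta_p$ and $\nu/x_p=N\alpha_p$, with almost all $\alpha_p$ units. Define
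$$ h_p=\mat0{-c\beta_p^*}{\beta_p}0\quad(p\in R),\qquad h_p=\diag(\alpha_p^*,\alpha_p)\,u_p\quad(p\notin R), $$
where $u_p$ is as in the definition of admissibility, and $u_p=1$ if $x_p=1$. The components of $s$ are, respectively,
$$ \diag(-\beta_p^{-1},-\beta_p)\mat01{-1}0\qquad\text{and}\qquad \diag(\alpha_p^{-1},\alpha_p)\cdot\diag(x_p,1)^{-1}u_p. $$
So $\omega(s)\phi$ is a positive multiple of the characteristic function of a lattice, times the sign
$$ \prod_{p\in R}(-m,-dc\nu)_p\prod_{p\notin R}(-m,x_p\nu)_p. $$
Since $\nu>0$, the product formula removes $\nu$, and we get the left hand side of the assertion. In the same way, $\omega'(s)\phi'$ gives the right hand side. The theta series of a lattice is positive at $\mathbf z_0$, so \eqref{move} shows that the two signs agree. $\Box$

\medskip

We are free to replace $m$ by the squarefree part of $md$, and likewise $m'$. If $d\neq2$, fix an odd prime $p_0\mid d$ and choose $m,m'$ prime to $p_0$. By Lemma \ref{adm}, we can then always satisfy \eqref{parity} by the choice of $x_{p_0}$, and this choice does not affect either side of the conclusion. If $d=2$, choose $m,m'$ odd. In both cases, $K$ is ramified over $k=\Q(\sqrt{-m})$ at a finite prime, and so is $L$ over $k'=\Q(\sqrt{-m'})$.

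\begin{lemma}\label{ram}
The same odd primes ramify in $k$ and $k'$. If $d\neq2$, this also holds for the prime $2$.
\end{lemma}

\noindent\emph{Proof.}\
We first show that $p$ ramifies in $k$ if and only if $(-m,-dc)_p=-1$ for some choice of $I$.

Suppose that $p$ is unramified in $k$. Then $\ord_p\sqrt{\Delta_K}=\ord_p\Delta_F$, so $d\sqrt{\Delta_K}$ has even valuation at $p$. Also, $N(I)$ is the norm of an ideal of $k$. Hence $(-m,-dc)_p=1$.

At the real place the symbol is $-1$, so it is $-1$ at an odd number of ramified primes. By genus theory, $\mathfrak a\mapsto((-m,N\mathfrak a)_p)_p$ maps the class group of $k$ onto the sign vectors with product $1$ that are supported on the ramified primes. The norm map from the class group of $K$ to that of $k$ is onto, because $K/k$ is ramified. So, as $I$ varies, every set of ramified primes of odd cardinality occurs. This proves the equivalence, and the same holds for $L$.

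Now let $p$ ramify in $k$ but not in $k'$. Choose $I$ with $(-m,-dc)_p=-1$. Since $(-m',-dc')_p=1$, Lemma \ref{sign} with $R=\{p\}$ gives a contradiction, provided that \eqref{parity} can be met. For $d\neq2$ we use $x_{p_0}$. For $d=2$ and $p$ odd, $p$ is unramified in $L$, so $(d,c)_p=(d,c')_p=1$. The lemma follows by symmetry. $\Box$

\medskip

\noindent\emph{End of the proof of Theorem \ref{torelli}.}\
Suppose that $m\neq m'$. By Lemma \ref{ram}, $d\neq2$, and after interchanging $K$ and $L$ if necessary we have $m\equiv1\pmod4$ and $m'=2m$.

If $2$ ramifies in $F$, apply Lemma \ref{sign} with $R=\emptyset$ and $x_2\equiv5\pmod 8$. We get $(2,x_2)_2=1$, which is false.

So $2$ is unramified in $F$. At the primes above $2$, the ideal $\ff$ then has valuation $2$, and $\ff'$ has valuation $3$. By \eqref{norms},
$$ -\ord_2c=\ord_2N(\fn)+2=\ord_2N(\fn')+3. $$
If $2$ is inert, both norms have even valuation, which is impossible.

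So $2$ splits as $\fp_1\fp_2$. Let $a_j$ and $a_j'$ be the valuations of $\fn$ and $\fn'$ at $\fp_j$. Then $a_1+a_2=a_1'+a_2'+1$, and we may number the primes so that $a_1\leq a_1'$. Take $\beta=(\beta_1,0)\in F\otimes\Q_2=\Q_2\times\Q_2$ with $\ord_2\beta_1=a_1'+2$. Let $h$ have first column $(1,\beta)$ at $2$, and be $1$ at the other primes. Then $\det h=1$, and $h$ equals $\mat10{\beta_1}1$ at $\fp_1$ and $\mat1{-c\beta_1}01$ at $\fp_2$. Since
$$ \ord_2\beta_1\geq a_1+2,\qquad \ord_2(c\beta_1)=-a_2'-1\geq-a_2, $$
the element $h$ fixes $\phi$.

For $\phi'$, both valuations are exactly one too small. At $\fp_2$, therefore, $h$ multiplies $\phi'$ by the function that is $-1$ on the generators of the local ideal and $1$ on its other elements. This is a character of order two, because $L/F$ is ramified there and the residue field has two elements. At $\fp_1$, the element $h$ does the same to the Fourier transform of $\phi'$, so it translates $\phi'$. Thus $\theta_{\omega'(h)\phi'}(\mathbf z_0)$ is a Gaussian sum over a coset of $J$, with coefficients $\pm1$ of both signs. By Poisson summation, the Gaussian mass of a coset is at most that of $J$. Hence
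$$ \theta_{\omega'(h)\phi'}(\mathbf z_0)<\theta_{\phi'}(\mathbf z_0)=\theta_\phi(\mathbf z_0)=\theta_{\omega(h)\phi}(\mathbf z_0), $$
contrary to \eqref{move}. We conclude that $m=m'$, so $K\cong L$. The converse implication in Theorem \ref{torelli} is clear. $\Box$

\section{Precise version of Theorem \ref{torelli}}

In the precise form of Torelli's theorem, every isomorphism of polarized Jacobians comes from an isomorphism of curves, up to sign. Here the role of the sign is played by the duality $D\mapsto D^\vee$, which is an automorphism of $(T_K,h^0)$ by \eqref{RR}.

\begin{theorem}
Let $K$ have degree at least three, and suppose that it is not a totally imaginary quartic field. Then every isomorphism $\Phi\colon(T_K,h^0)\to(T_L,h^0)$ is induced by a field isomorphism $K\to L$, possibly composed with the duality.
\end{theorem}

\noindent\emph{Proof.}\
We know that $K\cong L$. On one component, lift $\Phi$ to a map $(I,y)\mapsto(J,y')$ that is affine in $\log y$, with linear part $A$.

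Call a place $v$ \emph{visible} if $n_v<n/2$. Such a place is dominant on a non-empty open subset of $H_K$. By Theorem \ref{main}(a), there are a place $v'$ with $n_{v'}=n_v$ and a sign $\sigma_v$ such that $(Ae)_{v'}=\sigma_ve_v$ on an open subset of $H_K$, hence on all of it. Distinct $v$ give distinct $v'$. After composing with the duality if necessary, we may assume that $\sigma_{v_1}=1$ for a chosen visible place $v_1$. Then \eqref{key} holds at $v_1$ for every point $(I,y)$ of the component. The $y_u$ with $u\neq v_1$ are independent coordinates for these points.

We claim that all signs are $1$. If all places are visible, then $\sum n_v\sigma_ve_v$ vanishes on $H_K$, and the claim follows. Otherwise $K$ has one complex place and one or two real places, and the real places are visible. Suppose that there is a second real place $v_2$, with $\sigma_{v_2}=-1$. Each non-zero frequency in \eqref{key} comes from just one pair $\pm f$ and one pair $\pm g$, so $a(f)=a'(g)$ for all $y$. Let $y_{v_2}\to0$, keeping the complex coordinate fixed. Then $a'(g)\to0$, while $a(f)$ has a positive limit. This proves the claim.

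The coordinate at a place that is not visible is determined by the degree. So we obtain a bijection $u\mapsto u'$ of all places, and constants $\lambda_u$ with $y'_{u'}=\lambda_uy_u$. Since $\zeta$ is free in \eqref{key}, the identity $\Theta_I(iy)=\Theta_J(iy')$ holds for all $y\in\R_{>0}^r$. By uniqueness of the Laplace transform,
$$ \{(|f|_u^2)_u:f\in I\}=\{(\lambda_u|g|_{u'}^2)_u:g\in J\}. $$
Choose $f$ as in Theorem \ref{abs}, and a $g$ that matches it at all places. For each $u$, that theorem gives an isomorphism $K\to L$ that carries $u$ to $u'$ and $fI^{-1}$ to $gJ^{-1}$. No non-trivial automorphism of $K$ fixes an unramified prime of degree one, so these isomorphisms are all equal, say to $\varphi$. With $\alpha=g/\varphi(f)$, we get $J=\alpha\varphi(I)$ and $\lambda_u=|\alpha|_{u'}^{-2}$. Hence $\Phi$ agrees with $\varphi$ on this component.

It remains to compare the components. We may now assume that $L=K$ and that $\Phi$ is the identity on the component of $\mathcal O_K$. Then $A=1$. No permutation of the places by an automorphism of $K$ acts as $-1$ on $H_K$. So on each component, $\Phi$ agrees with an automorphism of $K$ that fixes all archimedean places. These automorphisms form a group $\{1,\tau\}$ of order at most two, which acts trivially on the component of $\mathcal O_K$. Choose an origin in that component. The group $T_K$ is then the union of the two subgroups on which $\Phi=1$ and $\Phi=\tau$, so it equals one of them. $\Box$

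\end{document}
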